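\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\DeclareMathOperator{\TC}{TC}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Higher topological complexity of spheres]{On the higher topological complexity of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudyak proved that $\TC_n(S^k)$ equals $n$ for $k$ odd and $n+1$ for $k$ even. We give a simpler proof, in which both upper bounds come from one explicit open covering and the fact that $n$ points cannot occupy $n+1$ places. No stratifications, neighborhood retracts or product inequalities are needed.
\end{abstract}

\maketitle

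\section{Introduction}

In \cite{R} Rudyak extended Farber's topological complexity \cite{F} to a sequence of invariants $\TC_n(X)$ and showed that $\TC_n(S^k)$ is $n$ for $k$ odd and $n+1$ for $k$ even. Here we prove this theorem directly from the definition, in about a page.

\medskip
The delicate part is the upper bound for $k$ odd. Rudyak partitions $(S^k)^n$ by the number of coordinates antipodal to the first one. The pieces are not all open. So one checks that a section given by different formulas on different parts of a piece is continuous, that each piece is a Euclidean neighborhood retract, and that a section over such a retract yields one over an open neighborhood. The same partition is used in \cite[Example 2.1]{GGY} and \cite[Section 4]{FP}; the last two steps can be traded for a general theorem on non-open coverings \cite{GC}. Another approach, via critical point theory, is given in \cite{MS}. For $k$ even, Rudyak argues separately, using the Lusternik--Schnirelmann category and its product inequality.

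\medskip
We replace all of this by one observation. Mark $n+1$ distinct points of the sphere and call them poles. An $n$-tuple leaves some pole free, and then all of its points are joined to the antipode of that pole by shortest arcs. This gives $n+1$ open sets with sections. On an odd sphere we can rotate the poles together with the first point of the tuple, so that one pole is never free, and only $n$ sets remain.

The new ingredient is this covering by moving poles. The lower bound is the usual cup product argument, which we include in full. Related earlier ideas are credited in Remarks~\ref{r:credit}.

\medskip
We use the non-reduced convention of \cite{R}, and cohomology is singular with integer coefficients. The only facts assumed are the basic properties of cohomology and cup products, including the K\"unneth formula for products of spheres; see \cite[Sections 3.1, 3.2]{H}.

\section{The Schwarz genus and higher topological complexity}

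Let $J_n$ be the union of $n$ copies of $[0,1]$ glued at $0$, and write $t_i$ for the point $t$ of the $i$th copy. For a path connected space $X$, put
\[
e_n\colon X^{J_n}\to X^n,\qquad e_n(f)=(f(1_1),\ldots,f(1_n)).
\]

\begin{defin}[\cite{R}]
The number $\TC_n(X)$ is the Schwarz genus of $e_n$, that is, the least number of open sets that cover $X^n$ and each admit a continuous section of $e_n$.
\end{defin}

Thus a section assigns to $(x_1,\ldots,x_n)$ a family of $n$ paths that start at a common point and end at $x_1,\ldots,x_n$. Since $J_2$ is an interval, $\TC_2$ is Farber's invariant.

\medskip
Let $p_i\colon X^n\to X$ be the $i$th projection. A \emph{difference class} is a class of the form $p_i^*u-p_j^*u$ with $u\in H^*(X)$. The next statement is a special case of Schwarz's estimate \cite[Theorem 4]{Sv}.

\begin{prop}\label{p:cup}
If some product $c_1\cdots c_m$ of difference classes is non-zero, then $\TC_n(X)>m$.
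\end{prop}

\begin{proof}
Suppose that $X^n$ is covered by open sets $U_1,\ldots,U_m$, possibly empty, with sections $s_1,\ldots,s_m$. The homotopy $(x,t)\mapsto s_r(x)(t_i)$ joins $p_i|_{U_r}$ to a map that does not depend on $i$. Hence $c_r$ vanishes on $U_r$, and so it comes from $H^*(X^n,U_r)$. As the sets are open, $c_1\cdots c_m$ comes from $H^*(X^n,U_1\cup\cdots\cup U_m)=0$, a contradiction.
\end{proof}

\section{The computation of $\TC_n(S^k)$}

\begin{thm}[Rudyak]\label{t:main}
For all $n\ge2$ and $k\ge1$ we have $\TC_n(S^k)=n$ if $k$ is odd, and $\TC_n(S^k)=n+1$ if $k$ is even.
\end{thm}

\begin{proof}
\emph{The upper bound.} To each $x=(x_1,\ldots,x_n)\in(S^k)^n$ we assign $n+1$ distinct poles $a_0(x),\ldots,a_n(x)\in S^k$, continuously in $x$. For $k$ even, take any $n+1$ distinct points, independent of $x$. For $k$ odd, view $S^k$ as the unit sphere of $\C^{(k+1)/2}$ and take
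\[
a_j(x)=\zeta^jx_1,
\]
where $\zeta$ is a primitive $(n+1)$st root of unity. The sets
\[
U_j=\{x\mid x_i\ne a_j(x)\text{ for all } i\},\qquad j=0,\ldots,n,
\]
are open. They cover $(S^k)^n$, because $n$ points cannot occupy $n+1$ poles. For $x\in U_j$ put
\begin{equation}\label{eq:section}
s_j(x)(t_i)=\frac{t\,x_i-(1-t)\,a_j(x)}{\|t\,x_i-(1-t)\,a_j(x)\|}.
\end{equation}
The denominator could vanish only if $t=1/2$ and $x_i=a_j(x)$, which is excluded. The $i$th path runs from $-a_j(x)$ to $x_i$, so $s_j$ is a continuous section of $e_n$ over $U_j$. Hence $\TC_n(S^k)\le n+1$. For $k$ odd we have $a_0(x)=x_1$, so $U_0$ is empty and $\TC_n(S^k)\le n$.

\medskip
\emph{The lower bound.} Let $u$ generate $H^k(S^k)$, and put $u_i=p_i^*u$. Then $u_i^2=0$, and $u_1\cdots u_n$ generates $H^{nk}((S^k)^n)=\Z$. The product
\[
w=(u_2-u_1)(u_3-u_1)\cdots(u_n-u_1)
\]
of $n-1$ difference classes is non-zero, since $u_1w=u_1u_2\cdots u_n$. So $\TC_n(S^k)\ge n$ by Proposition~\ref{p:cup}. For $k$ even the $u_i$ commute, so $(u_1+u_2)(u_2-u_1)=0$. Therefore $u_2w=-u_1w$, and
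\[
(u_1-u_2)\,w=2u_1w\ne0.
\]
This is a product of $n$ difference classes, so $\TC_n(S^k)\ge n+1$.
\end{proof}

\begin{rems}\label{r:credit}
1. For $n=2$ and $k$ odd, Farber \cite[Theorem 8]{F} uses the open sets $\{x_2\ne-x_1\}$ and $\{x_2\ne x_1\}$. Our covering develops this idea, with $n$ forbidden positions on the circle of complex multiples of $x_1$. Normalized segments as in \eqref{eq:section} are standard; see \cite[Section 4]{FP}.

2. With fixed poles, the covering is an elementary way to see the familiar bound on the category of $(S^k)^n$, and we claim no novelty for it. The counting step also underlies the Kolmogorov--Ostrand method of multiple coverings; see \cite[Section 2]{D} and \cite[Section 6]{FO}. That method needs a general theorem to produce the coverings, while here they are written down.

3. Up to sign, the two products in the lower bound are those used in \cite[proofs of Theorems 3.10 and 3.14]{BGRT}.
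\end{rems}

\section{Products of spheres}

The proof of Theorem~\ref{t:main} is complete. We add that the same count gives \cite[Corollary 3.12]{BGRT}, which was deduced there from Rudyak's theorem and a product inequality.

\begin{prop}
Let $n\ge 2$, and let $X$ be a product of $m$ spheres of positive dimension, exactly $l$ of which are even-dimensional. Put $N=m(n-1)+l$. Then $\TC_n(X)=N+1$.
\end{prop}

\begin{proof}
A point of $X^n$ consists of one $n$-tuple $(x_1,\ldots,x_n)$ in each sphere. In each even sphere fix $N+1$ distinct poles $a_0,\ldots,a_N$. In each odd sphere take $a_j=\lambda_jx_1$, where $\lambda_0,\ldots,\lambda_N$ are distinct unit complex numbers other than $1$. The tuple occupies at most $n$ poles in an even sphere and at most $n-1$ in an odd one, so at most $N$ poles are occupied in total. Hence, for some $j$, the $j$th pole is free in every sphere. These $N+1$ conditions define an open covering of $X^n$, and \eqref{eq:section}, applied in each sphere, gives the sections.

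For the lower bound, take the cross product of the classes $w$ for the odd spheres and $(u_1-u_2)w$ for the even ones. It is a product of $N$ difference classes. It is non-zero by the K\"unneth formula, since all the groups involved are free. Now apply Proposition~\ref{p:cup}.
\end{proof}

In particular $\TC_n(T^2)=2n-1$, the value of the lower bound in \cite[Proposition 5.1]{R}.

\end{document}
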